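\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}

\title{\textbf{Empirical Nulls and the Predictive Recursion\\ Marginal Likelihood}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiple testing procedures built on predictive recursion select their empirical null by maximizing the predictive recursion marginal likelihood (PRML). We determine what this maximization does in large samples. We first prove that the PRML converges uniformly on compact parameter sets, which settles a consistency question left open by Martin and Tokdar in 2011. The limit identifies the scale of the null but not its location. We then show that the ordinary PRML breaks the resulting tie in the wrong way. In a correctly specified two-groups model whose signals follow a step density, the estimated null proportion tends to zero almost surely, and local false discovery rate thresholding eventually rejects every hypothesis. Finally, we show that weighting the terms of the PRML by the step sizes of the recursion removes the problem. The weighted criterion recovers the null and its proportion, even when signals accumulate at zero. With a data-selected bandwidth, it yields covariate-localized false discovery rates that asymptotically control the false discovery proportion and match the power of the oracle rule.
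\end{abstract}

\noindent\textbf{\textit{Keywords---}} empirical null, multiple testing, predictive recursion, semiparametric mixture

\section{Introduction}

False discovery rate control in the sense of \citet{bh} presupposes a known null distribution. \citet{efron} argued that in large studies the theoretical null is often wrong, and that an \textit{empirical null} $N(\mu,\sigma^2)$ should be fitted in its place. Every local false discovery rate is then computed from the fitted null and the fitted proportion of nulls. An error in either passes directly into the thresholding rule of \citet{suncai}.

Predictive recursion \citep{newton} is a fast way to fit such models \citep{mt12,scott}. It estimates a mixing distribution in one pass, and the product of its one-step predictive densities, the PRML, serves as a likelihood for the remaining parameters \citep{mt11}. \citet{mt12} use a regularized PRML to choose the empirical null. \citet{lt26b} combine the PRML with the weight-localized recursion PRx of \citet{lt26a} to estimate the covariate-localized false discovery rate $\ell(z,x)$.

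The theory has not kept up with this practice. \citet{mt11} prove that the PRML converges pointwise and that its maximizer is consistent over a \emph{finite} parameter set. They leave compact sets open, and the problem is recorded again by \citet{martin}. \citet{lt26a} give a consistency result for the localized likelihood, but \citet{lt26b} list PRML tuning and empirical-null estimation as outside the available theory. Their guarantees assume a known null and a gap between zero and the signals.

We prove three results. The first is that the normalized PRML converges uniformly on compact sets, for general kernels and stationary ergodic data (Theorem~\ref{thm:uniform}). Its maximizer is therefore consistent for every parameter that the limit identifies. The null location is not such a parameter, since a shift of the kernel can be undone by a shift of the mixing distribution. Its estimate is decided by lower-order terms of the likelihood.

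Our main result is that these terms favor a wrong answer (Theorem~\ref{thm:failure}). For the naive and hole-adjusted recursions of \citet{lt26b}, run without covariates, and for every signal distribution with a step density supported away from zero, the estimated null proportion converges to zero almost surely. The false discovery proportion converges to the true proportion of nulls, whatever the nominal level.

The third result is a repair at no computational cost. If each term of the log PRML is multiplied by the corresponding step size, the maximizer recovers the null and its proportion under a finite-entropy condition alone (Theorem~\ref{thm:weighted}). This leads to a covariate-localized procedure, with null and bandwidth both chosen from the data, that is asymptotically equivalent to the oracle rule (Theorem~\ref{thm:fdr}).

Consistent estimators of an empirical null are already available through Fourier methods \citep{jincai,kotekal}, and \citet{roquain} determine when an unknown null can be learned well enough under arbitrary alternatives. Our subject is the likelihood that predictive recursion procedures actually maximize. We borrow the Kullback--Leibler Lyapunov function from \citet{tmg} and \citet{mt09}, and the pathwise regret viewpoint from \citet{orseau}, whose Soft-Bayes algorithm has the same update.

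\section{Methodology}\label{sec:methods}

Write $\varphi_s$ for the $N(0,s^2)$ density. Each statistic $z_i$ has a latent effect $u_i$, and the $i$th hypothesis is null when $u_i=0$. Given $u_i=u$, the statistic has density $k_\theta(z|u)=\varphi_\sigma(z-\mu-u)$, where $\theta=(\mu,\sigma)$ lies in a compact set $\Theta\subset\mathbb R\times(0,\infty)$. Let $m_{P,\theta}(z)=\int k_\theta(z|u)P(du)$. The recursion starts from
\[
P_0=a\delta_0+(1-a)\,\mathrm{Unif}(\cS),\qquad \cS=\{u:h\le |u|\le C\},
\]
with $0<a<1$ and $0\le h<C$. The choice $h=0$ is the \textit{naive} recursion and $h>0$ is the \textit{hole-adjusted} one. With $w_i=(1+i)^{-\gamma}$, it proceeds by
\begin{equation}\label{eq:pr}
P_i(du)=\{1-w_i+w_i\rho_i(u)\}P_{i-1}(du),\qquad
\rho_i(u)=\frac{k_\theta(z_i|u)}{m_{i-1}(z_i)},\qquad m_i=m_{P_i,\theta}.
\end{equation}
We add a subscript $\theta$ when the dependence matters, and put $W_n=\sum_{i\le n}w_i$.

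\subsection{Estimation of the empirical null}

We compare two criteria.
\begin{itemize}
\item (Ordinary PRML) Let $\hat\theta_n$ maximize $\cL_n(\theta)=\sum_{i\le n}\log m_{i-1,\theta}(z_i)$, and put $\hat\pi_n=P_{n,\hat\theta_n}(\{0\})$.
\item (Weighted PRML) Let $\tilde\theta_n$ maximize $\tilde\cL_n(\theta)=\sum_{i\le n}w_i\log m_{i-1,\theta}(z_i)$, and put $\tilde\pi_n=P_{n,\tilde\theta_n}(\{0\})$.
\end{itemize}
Under the ordinary criterion, the estimated local false discovery rate of $z_i$ is $\hat\pi_nk_{\hat\theta_n}(z_i|0)/m_{n,\hat\theta_n}(z_i)$.

\subsection{Covariate-localized false discovery rates and thresholding}\label{sec:prx}

Now let each $z_i$ come with a covariate $x_i\in\mathbb R^p$, and let $\ell_i=\Pr(u_i=0\mid z_i,x_i)$. At a point $x$, PRx runs \eqref{eq:pr} with $w_i$ replaced by
\[
v_i(x)=\beta_i(x)\Big(1+\sum_{j\le i}\beta_j(x)\Big)^{-\gamma},\qquad
\beta_i(x)=\exp\Big\{-\sum_{l=1}^pb_l(x_{i,l}-x_l)^2\Big\}.
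\]
Denote the output by $P_{i,\theta,b}(\cdot|x)$ and $m_{i,\theta,b}(\cdot|x)$. We propose the following procedure.
\begin{itemize}
\item (Null) Compute $\tilde\theta=\tilde\theta_n$ and $\tilde\pi_n$ from the $z_i$ alone.
\item (Bandwidth) Let $\hat b$ maximize $\sum_{i\le n}\log m_{i-1,\tilde\theta,b}(z_i|x_i)$ over $b\in[0,n]^p$. Put $\hat\Psi_i=P_{i-1,\tilde\theta,\hat b}(\cdot|x_i)$.
\item (Calibration) Let $\hat\eta$ be the smallest $\eta\ge0$ with $n^{-1}\sum_i\hat\Psi_i([-\eta,\eta])\ge\tilde\pi_n$, and set
\[
\hat\ell_i=\min\Big\{1,\ \frac{\hat\Psi_i([-\hat\eta,\hat\eta])\,k_{\tilde\theta}(z_i|0)}{m_{\hat\Psi_i,\tilde\theta}(z_i)}\Big\}.
\]
\item (SC rule) Reject the hypotheses with the $k$ smallest values of $\hat\ell_i$, where $k$ is the largest integer for which these values average at most $\alpha$.
\end{itemize}
The calibration step is the conservative estimator of \citet{lt26b} with a data-driven radius. The \textit{oracle rule} is the SC rule applied to the true $\ell_i$. We write FDP for the false discovery proportion.

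\section{A Case Study}\label{sec:case}

Suppose that the null is $N(0,1)$, that $80\%$ of the effects are zero, and that the rest are uniform on $[2,4]$. This is simulation model C2 of \citet{mt12}. Take $a=0.6$, $h=0.01$, $C=10$ and $\gamma=2/3$, as in the PRx literature.

The density of the data has many descriptions. The true one uses the atom for the nulls and has a slab with two jumps. Another lowers the kernel variance to $1-\delta$, convolves the mixing distribution with $N(0,\delta)$, and moves $\mu$ into the empty region between $0$ and $2$. In this second description the nulls form a narrow bump in the slab, and the atom carries nothing. When $\delta$ is slightly smaller than $1/\log n$, the mass pushed outside $\cS$ is too small to detect.

The second description is costly at first, because the bump has to be built. Once it is built, the target is analytic and the recursion approaches it quickly. The true description has a bounded total cost, but the recursion never finishes resolving the jumps. The ordinary PRML is dominated by the late predictions, so it prefers the second description. The weighted PRML keeps a record of the initial cost, so it prefers the first.

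By Theorems~\ref{thm:failure} and~\ref{thm:fdr}, at $\alpha=0.1$ the FDP tends to $0.8$ under the ordinary criterion and is asymptotically at most $0.1$ under the procedure of Section~\ref{sec:prx}.

\section{Theoretical Results}\label{sec:theory}

Throughout, $B$ and $c$ are large and small positive constants that may change between lines. They may depend on the sample path, but not on $n$ or $\theta$. We write $x\lesssim y$ for $x\le By$.

\subsection{Uniform convergence of the likelihood}

This subsection allows a general kernel. Let $\Theta$ and $\mathcal U$ be compact metric spaces, and let $P_0$ have support $\mathcal U$. Assume that $k_\theta(z|u)$ is positive and continuous in $(\theta,u)$, and that $M(z)=\sup_{\theta,u}|\log k_\theta(z|u)|$ satisfies $\E M(z_1)<\infty$. The model may be misspecified.

\begin{lemma}[Slow variation]\label{lem:slow}
Let $(\beta_i,z_i)$ be stationary and ergodic, with $0\le\beta_i\le1$ and $\E\beta_1>0$. Run \eqref{eq:pr} with weights $v_i=\beta_i\omega_i$, where $\omega_i=(1+\sum_{j\le i}\beta_j)^{-\gamma}$ and $0<\gamma<1$. Put $\lambda(P,\theta)=\E[\beta_1\log m_{P,\theta}(z_1)]$ and $\Lambda(\theta)=\max_P\lambda(P,\theta)$. Almost surely, uniformly in $\theta$,
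\begin{equation}\label{eq:slow}
\frac1n\sum_{i\le n}\{\beta_i\log m_{i-1}(z_i)-\lambda(P_{i-1},\theta)\}\to0,
\qquad
\frac1n\sum_{i\le n}\{\Lambda(\theta)-\lambda(P_{i-1},\theta)\}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_j(P)=\beta_j\log m_{P,\theta}(z_j)-\lambda(P,\theta)$. This is a continuous function of $(P,\theta)$ on a compact space, with an integrable envelope. The ergodic theorem in a separable Banach space gives
\[
\eps_q:=\E\sup_{P,\theta}\Big|\frac1q\sum_{j\le q}Y_j(P)\Big|\to0 .
\]
Fix $q$. Up to $o(n)$, the sum $\sum_{j\le n}Y_j(P_{j-1})$ equals $\sum_{i\le n}q^{-1}\sum_{j=i}^{i+q-1}Y_j(P_{j-1})$. In the inner sum, $P_{j-1}$ is within $q\omega_i\to0$ of $P_{i-1}$ in total variation. Measures at distance $\eps$ give log mixture densities within $\min\{2M(z),\eps e^{2M(z)}\}$, and the mean of this bound vanishes with $\eps$. Replacing $P_{j-1}$ by $P_{i-1}$ therefore costs $o(n)$. The ergodic theorem bounds what remains by $n\eps_q+o(n)$, which proves the first claim.

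Next let $\KL(Q\|P_0)<\infty$. We have $\log(1-v+v\rho)\ge v\log\rho$, and $\log(1+t)\ge t-t^2$ for $t\ge-1/2$. Together these give
\[
\int\log(1-v_i+v_i\rho_i)\,dQ\ \ge\ v_i\log\frac{m_{Q,\theta}(z_i)}{m_{i-1}(z_i)}-\omega_i\min\{2M(z_i),\omega_ie^{4M(z_i)}\}.
\]
The left sides sum to $\KL(Q\|P_0)-\KL(Q\|P_n)\le\KL(Q\|P_0)$. The minima have Ces\`aro mean tending to zero. Since $\omega_i$ decreases and $\sum\omega_i=\infty$, summation by parts and the first claim give, uniformly in $\theta$,
\[
\sum_{i\le n}\omega_i\{\lambda(Q,\theta)-\lambda(P_{i-1},\theta)\}\le o\Big(\sum_{i\le n}\omega_i\Big).
\]
Such $Q$ are weakly dense and $\lambda$ is uniformly continuous. So for each $\eps>0$, finitely many of them attain $\Lambda(\theta)-\eps$ for every $\theta$. We may therefore replace $\lambda(Q,\theta)$ by $\Lambda(\theta)$ in the display. The terms are then nonnegative, and $\omega_i\ge\omega_n\gtrsim n^{-1}\sum_{j\le n}\omega_j$. The second claim follows.
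\end{proof}

\begin{theorem}[Consistency of the PRML]\label{thm:uniform}
Let $(z_i)$ be stationary and ergodic, let $0<\gamma<1$, and put $\Lambda(\theta)=\max_P\E\log m_{P,\theta}(z_1)$. Almost surely,
\[
\sup_{\theta\in\Theta}\big|\cL_n(\theta)/n-\Lambda(\theta)\big|\to0,\qquad
\sup_{\theta\in\Theta}\big|\tilde\cL_n(\theta)/W_n-\Lambda(\theta)\big|\to0 .
\]
Every limit point of $\hat\theta_n$ or of $\tilde\theta_n$ maximizes $\Lambda$.
\end{theorem}

\begin{proof}
Take $\beta_i=1$ in Lemma~\ref{lem:slow}. This gives the first limit, and summation by parts gives the second. The last statement follows because $\Lambda$ is continuous and $\Theta$ is compact.
\end{proof}

The first limit in \eqref{eq:slow} only uses $\omega_i\to0$. Combined with the pointwise theorem of \citet{mt11}, it also gives consistency of $\hat\theta_n$ for $\gamma=1$ when their assumptions hold as well.

\subsection{Lower-order terms in the two-groups model}

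We return to the Gaussian kernel of Section~\ref{sec:methods}, and use three assumptions.

{\bf (A1)} The $z_i$ are i.i.d.\ from $m^*=m_{P^*,\theta^*}$, with $\theta^*\in\Theta$ and $P^*=\pi\delta_0+(1-\pi)\psi$. Here $0<\pi<1$, $\psi$ is a density, and $\KL(P^*\|P_0)<\infty$. Also $1/2<\gamma<1$.

{\bf (A2)} The pairs $(x_i,u_i)$ are i.i.d., with $x_i\sim\Pi$ compactly supported and $u_i\sim P^*$. Given these pairs, the $z_i$ are independent with densities $k_{\theta^*}(\cdot|u_i)$. The conditional law $\Psi(\cdot|x)$ of $u_i$ is weakly continuous at $\Pi$-almost every $x$.

{\bf (A3)} The density $\psi$ is piecewise constant with finitely many pieces, and its closed support $\Sigma$ lies in $\{2h<|u|<C-h\}$. The points $\theta^*$ and $(\mu^*+h,\sigma^*)$ are interior to $\Theta$.

Assumption (A2) is used only in Theorem~\ref{thm:fdr}, and (A3) only for Theorem~\ref{thm:failure}. By an affine change of variables we take $\theta^*=(0,1)$.

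If $m_{P,\theta}=m^*$ with $P$ compactly supported, comparison of tails gives $\sigma=1$. Fourier inversion then shows that $P$ shifted by $\mu$ is $P^*$. So $\Lambda$ identifies $\sigma$, but it is maximal at every $\mu$ for which $\mu+(\{0\}\cup\cS)$ contains the support of $P^*$. By Theorem~\ref{thm:uniform}, both estimators eventually lie in
\[
\Theta_0=\{\theta\in\Theta:|\sigma-1|\le s_0\},
\]
where $s_0>0$ is a small constant fixed below. We write $\|\cdot\|$ for the norm of $L^2(m^*)$.

The next lemma extends a comparison of \citet{jpw} to unequal variances.

\begin{lemma}[Comparison of divergences]\label{lem:compare}
For $s_0$ small, $\theta\in\Theta_0$ and any $P$ on $[-C,C]$, let $m=m_{P,\theta}$ and $g=\log(m^*/m)$. Then
\[
\KL(m^*\|m)\le\int\Big(\frac{m^*}m-1\Big)m^*\le\|e^{|g|}-1\|^2\lesssim\int(\sqrt m-\sqrt{m^*})^2\le\KL(m^*\|m).
\]
\end{lemma}

\begin{proof}
Only the third inequality needs proof. Its right side is at least $c\int\min(g^2,1)m^*$, so it suffices to show that $\int_{|g|>1}e^{2|g|}m^*\lesssim\int_{|g|>1/2}m^*$.

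We have $(\log m^*)'=-z+O(1)$ and $|g'|\le B+Bs_0|z|$, and $g$ is uniformly bounded on compact sets. Choose $s_0$ small and $z_0\ge1$ large so that $|g'|\le z/8$ and $-2z\le(\log m^*)'\le-3z/4$ for $z\ge z_0$. On $|z|\le z_0+1$ the claim is immediate.

Let $(s,t)$ be a component of $\{z>z_0:|g|>1/2\}$ containing a point beyond $z_0+1$ at which $|g|>1$. Then $|g(s)|\le B$, and $t-s\ge1/s$ by the bound on $g'$. The logarithmic derivative of $e^{2|g|}m^*$ is at most $-z/2$, so
\[
\int_s^te^{2|g|}m^*\lesssim\frac{m^*(s)}s\lesssim\int_s^{s+1/s}m^*.
\]
Sum over the components, and treat $z<0$ in the same way.
\end{proof}

For $|u|\le C$ put $F_n(u)=\sum_{i\le n}\log\{1-w_i+w_i\rho_i(u)\}$, so that $dP_n=e^{F_n}dP_0$.

\begin{lemma}[Sensitivity]\label{lem:lip}
Suppose $\max_{i\le n}|z_i|\le10\sqrt{\log n}$, and let the covariates lie in a fixed bounded set. For \eqref{eq:pr} and for PRx, the partial derivatives of $\log m_i(z)$ in $(\theta,b)$ are at most $(1+z^2)\exp(n^{1-\gamma+o(1)})$, uniformly in $i\le n$, $\theta$, $b$ and $x$.
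\end{lemma}

\begin{proof}
Let $\partial$ be one such derivative, and let $D_i=\sup_u|\partial F_i|$, with $w_i$ replaced by $v_i$. Then $|\partial\log m_i(z)|\le D_i+B(1+z^2)$. Also $|\partial\log v_i|\le B$, $v_i\le2^{-\gamma}$, and $\rho_i\le e^{B(1+|z_i|)}=n^{o(1)}$. Differentiating the recursion gives $1+D_i\le(1+D_{i-1})(1+v_in^{o(1)})$. Finally $\sum_{i\le n}v_i\le\int_0^n(1+s)^{-\gamma}ds\lesssim n^{1-\gamma}$.
\end{proof}

We now separate $F_n$ into a part in the range of the adjoint kernel and a remainder. Such dual variables are a standard device for mirror descent. Define
\begin{gather*}
e(Q)=\KL(m^*\|m_{Q,\theta}),\qquad d_i=e(P_{i-1}),\qquad R_n=\sum_{i\le n}w_id_i,\qquad
\xi_i=\log\frac{m^*(z_i)}{m_{i-1}(z_i)}-d_i,\\
G_n=\sum_{i\le n}w_i\Big(\frac{m^*}{m_{i-1}}-1\Big),\qquad
\cK G(u)=\int k_\theta(z|u)G(z)\,dz,\qquad E_n=F_n-\cK G_n .
\end{gather*}

\begin{lemma}[Dual representation]\label{lem:dual}
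Under (A1) there are $\kappa,s_0>0$ such that the following hold almost surely, for all $\theta\in\Theta_0$ and $0\le j\le n$. The function $E_n$ is analytic on a complex neighborhood $\mathcal D$ of $[-C,C]$ that does not depend on $n$ or $\theta$, and
\begin{align}
\Big|\sum_{i\le n}\xi_i\Big|&\le\frac12\sum_{i\le n}d_i+Bn^{\gamma-\kappa},\label{eq:a}\\
\Big|\sum_{j<i\le n}w_i\xi_i\Big|+\sup_{\mathcal D}|E_n-E_j|&\le B(1+j)^{-\kappa}(1+R_n).\label{eq:b}
\end{align}
For $j=0$, the right side of \eqref{eq:b} may be replaced by $B+R_n/2$.
\end{lemma}

\begin{proof}
Let $\kappa=(2\gamma-1)/20$, and consider a block $N<i\le2N$ with $N$ a power of two. Almost surely, $\max_{i\le2N}|z_i|\le10\sqrt{\log N}$ for all large $N$. On this range of $z$, for $s_0$ small and complex $|u|\le C+1$, the ratios $|k_\theta(z|u)|/m^*$, $m^*/m_{i-1}$ and $m_{i-1}/m^*$ are at most $N^{\kappa/2}$. Consider the predictable functions
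\[
\phi_i^{(1)}=\log\frac{m^*}{m_{i-1}},\qquad
\phi_i^{(2)}=\frac{k_\theta(\cdot|u)}{m^*}\Big(\frac{m^*}{m_{i-1}}-1\Big),\qquad
\phi^{(3)}=\frac{k_\theta(\cdot|u)}{m^*}.
\]
Truncating them to this range changes their conditional means by $O(N^{-2})$.

After truncation, the first two are bounded by $N^\kappa$. By Lemma~\ref{lem:compare}, their conditional second moments are $\lesssim N^\kappa d_i$. For real martingale differences with $|tY_i|\le1$, the process $\exp\{t\sum Y_i-t^2\sum\E_{i-1}Y_i^2\}$ is a supermartingale. Apply this to real and imaginary parts with $t=\pm N^{-3\kappa}$. Except with probability $B\exp(-N^{1-\gamma+2\kappa})$, every centered partial sum over $N<i\le n$ in the block is
\begin{equation}\label{eq:block}
\lesssim N^{-2\kappa}\sum_{N<i\le n}d_i+N^{1-\gamma+5\kappa}.
\end{equation}
Take a union bound over a net in $(\theta,u)$ of mesh $\exp(-N^{1-\gamma+\kappa})$. By Lemma~\ref{lem:lip} and Borel--Cantelli, \eqref{eq:block} holds for all $(\theta,u)$ and all large $N$. For $\phi^{(3)}$, Hoeffding's maximal inequality and a net of polynomial size give the bound $N^{1/2+\kappa}$.

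Summing \eqref{eq:block} for $\phi^{(1)}$ over blocks proves \eqref{eq:a}. Next, $\rho_i=(\phi^{(2)}_i+\phi^{(3)})(z_i)$ and $\E_{i-1}\rho_i-1=\cK(m^*/m_{i-1}-1)$. Hence, for large $i$ and $|u|\le C+1$,
\[
E_i-E_{i-1}=w_i(\rho_i-\E_{i-1}\rho_i)+O(w_i^2N^{2\kappa}).
\]
By summation by parts, each late block contributes $\lesssim N^{-\kappa}(1+R_n)$ to the left side of \eqref{eq:b}. For the finitely many early $i$, we have $\mathrm{Re}\,\rho_i>0$ on a thin neighborhood $\mathcal D$, uniformly in $\theta$. Those terms are therefore analytic and bounded on $\mathcal D$. This proves \eqref{eq:b}. For the last statement, apply \eqref{eq:b} with $j$ so large that $B(1+j)^{-\kappa}\le1/2$, and bound the first $j$ terms by a constant.
\end{proof}

\begin{lemma}[Entropy bounds]\label{lem:entropy}
In the setting of Lemma~\ref{lem:dual}, every probability measure $Q$ on $[-C,C]$ satisfies
\begin{gather}
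\int(F_n-F_j)\,dQ\ge R_n-R_j-B\sqrt{W_n(R_n-R_j)e(Q)}-\sup_{\mathcal D}|E_n-E_j|,\label{eq:gain}\\
R_n\lesssim1+\KL(Q\|P_0)+W_ne(Q).\label{eq:regret}
\end{gather}
Let $\tau_n=R_n-R_{\lfloor n/2\rfloor}$, and let the \emph{good index} $j$ minimize $e(P_j)$ over $\lfloor n/2\rfloor\le j<n$. Then
\begin{equation}\label{eq:good}
e(P_j)\lesssim\frac{\tau_n}{W_n},\qquad
\KL(P_j\|P_0)\lesssim1+R_n,\qquad
\KL(P_j\|P_n)\lesssim\tau_n+n^{-\kappa}(1+R_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=G_n-G_j$. Then $\int\cK G\,dQ=\int Gm^*+\int G(m_{Q,\theta}-m^*)$. By Lemma~\ref{lem:compare}, the first term lies between $R_n-R_j$ and $B(R_n-R_j)$. The second is at most $B\|G\|\sqrt{e(Q)}$ in absolute value, and
\[
\|G\|\lesssim\sum_{j<i\le n}w_i\sqrt{d_i}\le\sqrt{W_n(R_n-R_j)}.
\]
This proves \eqref{eq:gain} and a matching upper bound. Since $\int F_ndQ\le\KL(Q\|P_0)$, we obtain \eqref{eq:regret}. The first bound in \eqref{eq:good} compares a minimum with an average. For the other two, take $Q=P_j$ and use $\KL(P_j\|P_0)=\int F_jdP_j$ and $\KL(P_j\|P_n)=-\int(F_n-F_j)\,dP_j$.
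\end{proof}

\subsection{The weighted likelihood}

\begin{theorem}[Recovery of the empirical null]\label{thm:weighted}
Under (A1), almost surely $\tilde\theta_n\to\theta^*$ and $\tilde\pi_n\to\pi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual}, $\sum_{i\le n}w_i\log m^*(z_i)-\tilde\cL_n(\theta)$ lies between $R_n/2-B$ and $3R_n/2+B$. By \eqref{eq:regret} with $Q=P^*$, the sequence $R_n(\theta^*)$ is bounded. Hence so is $R_n(\tilde\theta_n)$.

Let $j$ be the good index at $\tilde\theta_n$. By \eqref{eq:good}, $e(P_j)\to0$ and the densities $dP_j/dP_0$ are uniformly integrable. Along a further subsequence of any subsequence, $\tilde\theta_n\to\theta$ and $P_j$ converges setwise to some $P\ll P_0$, by the Dunford--Pettis theorem. Then $m_{P,\theta}=m^*$, so $\sigma=1$ and $P$ shifted by $\mu$ is $P^*$. Now $P^*$ has an atom at $0$, and $P$ can have an atom only at $0$. Thus $\mu=0$ and $P=P^*$. This proves that $\tilde\theta_n\to\theta^*$ and $P_j(\{0\})\to\pi$.

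It remains to pass from $P_j$ to $P_n$. For fixed $q$, continuity gives $\tilde\cL_q(\tilde\theta_n)\to\tilde\cL_q(\theta^*)$. Since $\tilde\cL_n(\tilde\theta_n)\ge\tilde\cL_n(\theta^*)$, the bound \eqref{eq:b} yields
\[
\limsup_n\,(R_n-R_q)(\tilde\theta_n)\le(R_\infty-R_q)(\theta^*)+Bq^{-\kappa}.
\]
Letting $q\to\infty$ shows that $\tau_n(\tilde\theta_n)\to0$. Then $\KL(P_j\|P_n)\to0$ by \eqref{eq:good}, and Pinsker's inequality completes the proof.
\end{proof}

\begin{theorem}[FDP control and oracle power]\label{thm:fdr}
Under (A1) and (A2), the procedure of Section~\ref{sec:prx} satisfies $n^{-1}\sum_{i\le n}|\hat\ell_i-\ell_i|\to0$ almost surely. Suppose also that $\Pr(\ell_1<\alpha)>0$. Then, almost surely, $\limsup\mathrm{FDP}\le\alpha$, and the number of true discoveries differs from that of the oracle rule by $o(n)$. In particular, $\limsup\E[\mathrm{FDP}]\le\alpha$.
\end{theorem}

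\begin{proof}
Let $m_x^*$ be the density of $z_1$ given $x_1=x$, and put $D_i(x)=\KL(m_x^*\|m_{i-1,\theta,b}(\cdot|x))$. The three averages
\[
\frac1n\sum_i\log\frac{m^*_{x_i}(z_i)}{m_{i-1,\theta,b}(z_i|x_i)},\qquad
\frac1n\sum_iD_i(x_i),\qquad
\frac1n\sum_i\int D_i\,d\Pi
\]
differ by martingale averages. Their increments are $O(\log n)$ after truncation at $|z|\le10\sqrt{\log n}$. Apply Azuma's inequality on a net of mesh $\exp(-n^{1-\gamma/2})$, and use Lemma~\ref{lem:lip}. Almost surely, the three averages then agree up to $o(1)$, uniformly on $\Theta\times[0,n]^p$.

Fix $b=(b_0,\dots,b_0)$ with $b_0\in\mathbb N$, and fix $x$. Let $m^*_{b,x}=\E[\beta_1(x)m^*_{x_1}]/\E\beta_1(x)$, which is a mixture in our model at $\theta^*$. Lemma~\ref{lem:slow} and $\tilde\theta\to\theta^*$ give $n^{-1}\sum_i\KL(m^*_{b,x}\|m_{i-1,\tilde\theta,b}(\cdot|x))\to0$. Hence, at $(\tilde\theta,b)$,
\[
\limsup_n\frac1n\sum_iD_i(x)\le2\sup_{P,\theta}\Big|\int(m_x^*-m^*_{b,x})\log m_{P,\theta}\Big|.
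\]
The right side is bounded, and by (A2) it tends to zero as $b_0\to\infty$ for $\Pi$-almost every $x$. The $D_i$ are bounded, so Fubini's theorem and Fatou's lemma let us integrate over $x$. Since $\hat b$ minimizes the first of the three averages, $n^{-1}\sum_iD_i(x_i)\to0$ at $(\tilde\theta,\hat b)$.

By compactness and identifiability at $\theta^*$, the average weak distance between $\hat\Psi_i$ and $\Psi(\cdot|x_i)$ tends to zero. Since $P^*$ has no atom away from zero, for each fixed $\eta>0$,
\begin{equation}\label{eq:eta}
\frac1n\sum_i\big|\hat\Psi_i([-\eta,\eta])-\Psi([-\eta,\eta]|x_i)\big|\to0 .
\end{equation}
Also $\bar\Psi=n^{-1}\sum_i\hat\Psi_i$ converges weakly to $P^*$, and its only atom is at zero. Therefore $\bar\Psi([-\hat\eta,\hat\eta])=\max\{\tilde\pi_n,\bar\Psi(\{0\})\}\to\pi$. The intervals are nested, so
\[
\frac1n\sum_i\big|\hat\Psi_i([-\eta,\eta])-\hat\Psi_i([-\hat\eta,\hat\eta])\big|
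=\big|\bar\Psi([-\eta,\eta])-\bar\Psi([-\hat\eta,\hat\eta])\big|\to P^*([-\eta,\eta])-\pi .
\]
Combine this with \eqref{eq:eta} and let $\eta\downarrow0$. We find that $\hat\Psi_i([-\hat\eta,\hat\eta])$ approximates $\Psi(\{0\}|x_i)$ on average. The remaining factors of $\hat\ell_i$ converge on average by continuity, uniformly over bounded $z_i$. This proves the first claim.

The function $k\mapsto\sum_{i\le k}(\ell_{(i)}-\alpha)$ is convex, and its minimum is at most $-cn$. Its estimated version differs from it by $o(n)$ uniformly in $k$. So the two rules make at least $cn$ rejections, and their numbers of rejections differ by $o(n)$. The sums of $\ell_i$ over the two rejection sets then also differ by $o(n)$. Given the data, the null indicators are independent with means $\ell_i$. By Hoeffding's inequality and Borel--Cantelli, each number of false discoveries is within $o(n)$ of the corresponding sum. The oracle sum is at most $\alpha$ times its number of rejections, and the remaining claims follow.
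\end{proof}

At a fixed bandwidth, the proof shows that PRx tracks a kernel average of $\Psi$ and not $\Psi(\cdot|x)$ itself. This is why the range of $b$ grows with $n$.

\subsection{The ordinary likelihood}

\begin{theorem}[Failure of the PRML empirical null]\label{thm:failure}
Under (A1) and (A3), for the naive and the hole-adjusted recursion alike, $\hat\pi_n\to0$ almost surely. For every $\alpha>0$, the SC rule based on the ordinary PRML fit rejects all $n$ hypotheses for all large $n$, and $\mathrm{FDP}\to\pi$ almost surely.
\end{theorem}

We first show that a wrong parameter predicts extremely well. We then show that no fit which keeps its atom can do so. Put
\[
L=\log n,\qquad \eps=\exp(-L^{0.27}),\qquad \zeta=\exp(-L^{0.98}),
\]
and let $Z$ be standard normal. Fix $I=[-C',C']$ whose interior contains $[-C,C]$ and all its shifts by $\pm\mu$ for $\theta\in\Theta$. Let $\|\cdot\|_\infty$ be the supremum over $I$.

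We use four classical facts \citep{devore}. Let $J$ be an interval and $f$ a polynomial of degree $r$.
\begin{itemize}
\item (Markov) The norm of $f'$ is at most $Br^2/|J|$ times that of $f$, in $L^\infty(J)$ and in $L^2(J)$.
\item (Nikolskii) $\sup_J|f|\le Br^2|J|^{-1}\int_J|f|$.
\item (Chebyshev) At real points within distance $t$ of $J$, $|f|\le\exp(Br\sqrt{t/|J|})\sup_J|f|$. For fixed $J$, the coefficients of $f$ are at most $B^r\sup_J|f|$.
\item (Bernstein) A function that is analytic and bounded by $M$ within distance $t\le1$ of a fixed $J$ is within $BMt^{-1}e^{-crt}$ of a polynomial of degree $r$ on $J$.
\end{itemize}

Low-degree moments are stable under deconvolution. If $r\le L/\log^2L$ and $s\le B$, the function $\tilde f(z)=\E f(z-\mu+\mathrm isZ)$ satisfies $\int\tilde f(z)\varphi_s(z-\mu-u)\,dz=f(u)$. Moreover $\|\tilde f\|\le(Br)^r\|f\|_\infty=n^{o(1)}\|f\|_\infty$. So if $\nu_1,\nu_2$ give mixtures $m^{(1)},m^{(2)}$ under the kernel $\varphi_s(z-\mu-u)$, then
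\begin{equation}\label{eq:low}
\Big|\int f\,d(\nu_1-\nu_2)\Big|\le n^{o(1)}\|f\|_\infty\Big\|\frac{m^{(1)}-m^{(2)}}{m^*}\Big\|.
\end{equation}

\begin{lemma}[A wrong parameter that predicts well]\label{lem:wrong}
Assume (A1) and (A3). Let $\mu_1$ be slightly larger than $h$, let $\delta=L^{-1.1}$, and put $\theta_n=(\mu_1,\sqrt{1-\delta})$. Almost surely, $\sum_{i\le n}d_i(\theta_n)\lesssim\eps n^\gamma$.
\end{lemma}

\begin{proof}
Let $q$ be the density of $u^*-\mu_1+\sqrt\delta Z$, where $u^*\sim P^*$. Its mixture at $\theta_n$ is exactly $m^*$. By (A3), $u^*-\mu_1$ lies in a compact subset of $\{h<|u|<C\}$. So $q(0)$ and the mass of $q$ outside $\cS$ are at most $\exp(-cL^{1.1})$.

Let $Q$ be $q$ conditioned on $\cS$. Then $e(Q)\le n^{-10}$ by Lemma~\ref{lem:compare}, and $\KL(Q\|P_0)\lesssim L$. Let $n'=2^{l^*}$ be the first power of two with $n'\ge n$. By \eqref{eq:regret}, $R_{n'}\lesssim L$.

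We next approximate $\log q$. For real $x,y$,
\[
\varphi_{\sqrt\delta}(x+\mathrm iy)=\varphi_{\sqrt\delta}(x)\,e^{y^2/2\delta}e^{-\mathrm ixy/\delta}.
\]
Let $|y|\le\sqrt\delta L^{-0.14}=L^{-0.69}$. The real part is positive when $|x|\le\sqrt\delta L^{0.14}$, and otherwise the modulus is at most $\eps/2$. Thus $\mathrm{Re}(q+\eps)\ge\eps/2$ on this strip, and $\log(q+\eps)$ is analytic there and bounded by $L$. Let $p_0=(1-a)/|\cS|$. Bernstein's theorem gives a polynomial $f$ of degree at most $L^{0.99}$ with $\|f-\log\{(q+\eps)/p_0\}\|_\infty\le\eps$. Consequently
\[
\int e^fdP_0\le1+B\eps,\qquad\int f\,dQ\ge\KL(Q\|P_0)-2\eps .
\]

Let $y_l$ be the sum of $w_id_i$ over the block $2^{l-1}<i\le2^l$. For $l^*/2\le l\le l^*$, choose $j+1$ in this block to minimize $d_{j+1}$. Then $d_{j+1}\lesssim2^{-l(1-\gamma)}y_l\le n^{-c}$. The variational formula for relative entropy and \eqref{eq:low} give
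\[
\KL(P_j\|P_0)\ge\int f\,dP_j-\log\int e^fdP_0\ge\KL(Q\|P_0)-B\eps .
\]
By Lemma~\ref{lem:dual}, $E_j$ is within $\zeta$ of a polynomial of degree at most $L^{0.99}$ on $[-C,C]$. So \eqref{eq:low} also gives $|\int E_j\,d(P_j-Q)|\lesssim\eps$. Therefore
\[
\KL(Q\|P_j)=\KL(Q\|P_0)-\KL(P_j\|P_0)+\int F_j\,d(P_j-Q)\lesssim\eps+\sqrt{d_{j+1}}\sum_{i\le j}w_i\sqrt{d_i}.
\]
Put $t=2^{-(1-\gamma)/2}$ and $A_l=\sum_{l'\le l}t^{\,l-l'}y_{l'}$. By Cauchy--Schwarz within blocks, the last term is $\lesssim\sum_{l'\le l}t^{\,l-l'}\sqrt{y_ly_{l'}}\lesssim A_l$. On the other hand, \eqref{eq:gain} and \eqref{eq:b} give
\[
\KL(Q\|P_j)\ge\int(F_{n'}-F_j)\,dQ\ge R_{n'}-R_j-n^{-c}.
\]
Hence $V_l:=A_l+\sum_{l<l'\le l^*}y_{l'}$ satisfies $V_l\le B(\eps+A_l)$. By definition, $V_{l+1}=V_l-(1-t)A_l$. It follows that $V_{l+1}-B\eps\le(1-c)(V_l-B\eps)$. Starting from $V_l\lesssim L$ at $l=\lceil l^*/2\rceil$, we get $A_{l^*}=V_{l^*}\lesssim\eps$. Since $2^{-\gamma}\le t$,
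\[
\sum_{i\le n'}d_i\lesssim\sum_{l\le l^*}2^{\gamma l}y_l\le2^{\gamma l^*}A_{l^*}\lesssim\eps n^\gamma.\qedhere
\]
\end{proof}

The remaining argument uses polynomial cutoffs. Let $K_0,K_1\subset I$ be disjoint compact sets, and mark finitely many points of $K_0$. By the Weierstrass theorem there is a fixed polynomial $\chi_0:I\to[0,1]$ that vanishes at the marked points, is at most $1/8$ on $K_0$, and is at least $7/8$ on $K_1$. The \textit{cutoff of order $r$} is
\[
\chi=\sum_{k>r/2}\binom rk\chi_0^k(1-\chi_0)^{r-k}.
\]
It has degree $O(r)$, and on $I$ it satisfies $0\le\chi\le1$ and $|\chi'|\lesssim r$. Up to errors $e^{-cr}$, it equals $0$ on $K_0$ and $1$ on $K_1$, and $\chi'$ vanishes on both sets. If $0$ is marked, then $|\chi(u)|\le(B|u|)^{r/2}$ for complex $|u|\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
All quantities are now evaluated at $\hat\theta_n=(\mu,\sigma)$.

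\medskip\noindent\textit{Step 1: reduction to a good index.}
Since $\cL_n(\hat\theta_n)\ge\cL_n(\theta_n)$, the bound \eqref{eq:a} and Lemma~\ref{lem:wrong} give $\sum_{i\le n}d_i\lesssim\eps n^\gamma$. Hence $\tau_n\lesssim\eps$. Let $P=P_j$ be the iterate at the good index, with mixture $m$, so that $e(P)\lesssim\eps/W_n$.

The function $F_j$ has Lipschitz constant $\lesssim n^2$, and $\int e^{F_j}dP_0=1$. Therefore $F_j\le BL$ on $\{0\}\cup\cS$. Then \eqref{eq:regret} with $Q=P$ gives $R_n\lesssim L$, and \eqref{eq:good} gives $\KL(P\|P_n)\to0$. It suffices to prove that $P(\{0\})\to0$.

Suppose instead that $P(\{0\})\ge c$ along a subsequence, to which we restrict. Any weak limit of $P$ has an atom at zero, and is a shift of $P^*$. Thus $\mu\to0$, $\delta:=1-\sigma^2\to0$, and $P\to P^*$ weakly.

Let $p=p_0e^{F_j}$ be the density of $P$ on $\cS$. Apply Bernstein's theorem to $E_j'$ and integrate. We obtain a function $H$, equal to $\cK G_j$ plus a polynomial of degree at most $L^{0.99}$, such that
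\begin{equation}\label{eq:H}
|H-\log p|+|H'-(\log p)'|\le\zeta\ \text{ on }[-C,C],\qquad |H(u)|\le ne^{B|u|^2}\ \text{ on }\mathbb C .
\end{equation}
Also $H\le BL$ on $\cS$. Since $e^{F_j}\max(-F_j,0)\le1$, we have $\int|H|\,dP\lesssim L$.

\medskip\noindent\textit{Step 2: admissible test functions.}
Define
\[
Sf(s)=\E f(s-\mu+\sqrt\delta Z),\qquad\Gamma(f)=\int f\,dP-\int Sf\,dP^*,
\]
where $\sqrt\delta$ is imaginary if $\delta<0$. We claim that every polynomial $\chi$ of degree $O(L^{1/5})$ with $\|\chi\|_\infty\lesssim1$ satisfies
\begin{equation}\label{eq:test}
|\Gamma(\chi)|+|\Gamma(\chi H)|+|\Gamma(\chi H')|\le\exp(-L^{1/4}).
\end{equation}

The operator $S$ maps $k_\theta(z|\cdot)$ to $\varphi_1(z-\cdot)$. So $\Gamma(\cK G)=\int G\Delta$, where $\Delta=m-m^*$. As in \eqref{eq:low}, the polynomial parts of the three functions contribute at most $n^{-c}$. For the rest, use $uk_\theta=(z-\mu+\sigma^2\partial_z)k_\theta$ and $\partial_uk_\theta=-\partial_zk_\theta$. For $l\in\{0,1\}$ these give
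\[
\Gamma\big(u^r(\cK G_j)^{(l)}\big)=\int G_j\,(-\partial_z)^l(z-\mu+\sigma^2\partial_z)^r\Delta .
\]

Divide $[-L,L]$ into intervals of length about $1/L$. On each one, $m^*$ varies by a bounded factor and $1/m^*\le e^{L^2}$. There, $\Delta$ and its first $r+1$ derivatives are within $e^{-L^3}$ of those of a Taylor polynomial of degree $L^3$. By Markov's inequality in $L^2$, each derivative costs a factor $L^B$. On $|z|>L$, Cauchy's estimates and the Gaussian tails give a contribution $e^{-cL^2}$. (See \citet{chenwu} for related weighted inequalities.) For $r\lesssim L^{1/5}$, the display is therefore at most
\[
\|G_j\|\,L^{B(r+1)}\big(\|\Delta/m^*\|+n^{-10}\big)\lesssim\sqrt{W_nL}\,\exp(BL^{1/5}\log L)\sqrt{\eps/W_n}.
\]
The coefficients of $\chi$ are at most $\exp(BL^{1/5})$, so \eqref{eq:test} follows.

\medskip\noindent\textit{Step 3: a surviving atom forces $\hat\theta_n$ very close to $\theta^*$.}
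Let $\delta^\pm$ be the positive and negative parts of $\delta$. Put $\nu_1=P*N(0,\delta^-)$ and $\nu_2=P^**N(-\mu,\delta^+)$. These give the mixtures $m$ and $m^*$ under a common kernel of scale $\min(\sigma,1)$. So \eqref{eq:low} bounds $|\int f\,d(\nu_1-\nu_2)|$ by $n^{-c}\|f\|_\infty$.

Take $f=u^{2r}$ with $r=\lfloor L/(2\log^2L)\rfloor$. One of the two integrals is at most $B^r$, and the other is at least $(|\delta|r/e)^r$. Hence $|\delta|\lesssim\log^2L/L$. For polynomials of degree $O(L^{0.99})$ that are bounded on $I$, Gaussian perturbations larger than any fixed constant therefore contribute at most $\zeta$ to $\int f\,d\nu_1$ and $\int f\,d\nu_2$.

Choose $s>0$ so that $J=[-2s,2s]$ is disjoint from $\Sigma$, and lies inside the hole if $h>0$. Let $\chi$ be a cutoff of order $L^{0.99}$ with $K_1=[-s,s]$ and $K_0=I\setminus(-2s,2s)$. Testing $f=(u+\mu)^2\chi$ and using the atom of $P$ gives $\mu^2+\delta^-\lesssim\delta^++\zeta$. If $h>0$ and $\delta>0$, testing $f=u^2\chi$ and using the atom of $P^*$ gives $\delta\lesssim\zeta$. So one of two cases holds:
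\[
\text{(i) }\ \mu^2+|\delta|\lesssim\zeta;\qquad\qquad\text{(ii) }\ h=0,\quad\delta>\zeta,\quad\mu^2\lesssim\delta .
\]

Consider case (ii). Take $f(u)=\{C'T_r(u/C')/(ru)\}^2$, where $T_r$ is the Chebyshev polynomial of odd degree $r\asymp L^{0.99}$. Then $f(0)=1$, $0\le f\le1$ on $I$, and $\int_If\lesssim1/r$. The density of $\nu_2$ is at most $\delta^{-1/2}$, so $c\le B/(r\sqrt\delta)+o(1)$. Hence $\delta\lesssim L^{-1.98}$. The Gaussian tails of $\nu_2$ are now smaller than any power of $n$, even after multiplication by the bound in \eqref{eq:H}. In this case $\Gamma(f)=\int f\,d(P-\nu_2)$. So \eqref{eq:test} with $\chi=1$, together with $H\le BL$ on $[-C,C]$, gives
\begin{equation}\label{eq:Hnu}
\int|H|\,d\nu_2\lesssim L .
\end{equation}

Suppose further that $\delta\ge\exp(-L^{1/6})$. On $J$, the density of $\nu_2$ equals $q(u)=\pi\varphi_{\sqrt\delta}(u+\mu)$, up to $\exp(-cL^{1.98})$. The function $\log q$ is a quadratic with coefficients $O(1/\delta)$. Let $\chi$ be the cutoff above, now of order $L^{1/5}$, and apply \eqref{eq:test} to $\chi u^2(H-\log q)$. The atom of $P$ contributes nothing, and the region outside $J$ is controlled by \eqref{eq:Hnu} and $\int|H|\,dP\lesssim L$. We obtain
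\[
\int_J\chi u^2(\log p-\log q)(p-q)\lesssim\frac L\delta\,e^{-cL^{1/5}}.
\]
The integrand is at least $\chi u^2(\sqrt p-\sqrt q)^2$. Hence $\int_{\delta\le|u|\le s}(\sqrt p-\sqrt q)^2\to0$. The mass of $q$ on this set tends to $\pi$. Adding the atom gives $P(J)\ge\pi+c-o(1)$, which contradicts $P\to P^*$ and $P^*(J)=\pi$.

Call a quantity \textit{negligible} if it is $O(\exp(-cL^{1/6}))$. This property survives square roots and multiplication by powers of $L$. We have shown that $\mu$ and $\delta$ are negligible in both cases.

\medskip\noindent\textit{Step 4: removing the operator $S$.}
From now on, every cutoff has order $r=\lceil L^{1/5}\rceil$ and has $0$ as a marked point. Let $\chi$ be such a cutoff, possibly multiplied by a fixed linear function. Let $f$ be one of $\chi$, $\chi H$ and $\chi H'$.

We first show that $Sf(0)=\E f(Y)$ is negligible, where $Y=-\mu+\sqrt\delta Z$. In case (i), outside an event of probability $e^{-L^2}$ we have $|Y|\le\zeta^{1/3}$. There $|\chi(Y)|\lesssim(B\zeta^{1/3})^{r/2}\le\exp(-cL^{1.18})$, which outweighs the bound in \eqref{eq:H}. In case (ii), outside an event of probability $e^{-cL^2}$ we have $|Z|\le L$. There $|\chi(Y)|+|\chi'(Y)|\le\delta^2$. Now use $\E|H(Y)|\lesssim L$, which follows from \eqref{eq:Hnu}. For $f=\chi H'$, use it together with Stein's identity
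\[
\E[\chi(Y)H'(Y)]=\E\big[H(Y)\{\chi(Y)Z/\sqrt\delta-\chi'(Y)\}\big].
\]

Next consider $Sf$ on $\Sigma$. Let $\bar H$ be the Taylor polynomial of $H$ of degree $\lceil L^2\rceil$. By \eqref{eq:H}, $H-\bar H$ and its derivative are at most $n^{-10}$ on any fixed disc, and at most $Bne^{B|u|^2}$ everywhere. Their contribution to $f$ and $Sf$ is negligible. On polynomials, $S=\exp(-\mu\partial+\delta\partial^2/2)$. Put $\mathcal H=1+\sup_\Sigma|H|$. Markov's inequality on the intervals of $\Sigma$ shows that $\sup_\Sigma|Sf-f|$ is a negligible multiple of $\mathcal H$.

To bound $\mathcal H$, take a cutoff with $K_1=\Sigma$, and take $f=\chi H$ in \eqref{eq:test}. Since $\int|H|\,dP\lesssim L$ and $H\le BL$ on $\Sigma$, the integral $\int|H|\psi$ is at most $BL$ plus a negligible multiple of $\mathcal H$. Nikolskii's inequality then gives $\mathcal H\lesssim L^5$. By Markov's inequality, $|H'|\le L^B$ on $\Sigma$.

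Write $\bar\psi=(1-\pi)\psi$. Together with \eqref{eq:test} and \eqref{eq:H}, these bounds show that
\begin{equation}\label{eq:three}
\int_\cS\chi\,(p-\bar\psi),\qquad
\int_\cS\chi\,(\log p)\,(p-\bar\psi),\qquad
\int_\cS\chi\,(\log p)'\,(p-\bar\psi)
\end{equation}
are all negligible.

\medskip\noindent\textit{Step 5: the jump.}
Let $u_0=\max\Sigma$. Choose a new $s>0$ so that $[u_0-4s,u_0+4s]\subset\{h<|u|<C\}$ and $\bar\psi$ equals a constant $A>0$ on $(u_0-4s,u_0)$. On this neighborhood of $u_0$ define
\[
\Phi=\begin{cases}p-A-A\log(p/A),&u<u_0,\\ p,&u>u_0.\end{cases}
\]
Then $\Phi\ge0$, and $\Phi\le(p-A)\log(p/A)$ to the left of $u_0$.

Take a cutoff with $K_1=[u_0-3s,u_0-s]$ and $K_0=I\setminus(u_0-4s,u_0)$. By the first two integrals in \eqref{eq:three}, $\int\chi\log(p/A)(p-\bar\psi)$ is negligible. So is the contribution of $K_0$ to it. Hence $\int_{u_0-3s}^{u_0-s}\Phi$ is negligible. The mirror-image cutoff and the first integral in \eqref{eq:three} show the same for $\int_{u_0+s}^{u_0+3s}\Phi$.

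To reach the jump itself, we use a dilation identity of Pohozaev type. Take a cutoff $\chi$ with $K_1=[u_0-s,u_0+s]$ and $K_0=I\setminus(u_0-3s,u_0+3s)$, with marked points $0,\pm h,\pm C$. Put $g=(u-u_0)\chi$. Since $g$ vanishes at the endpoints of $\cS$ and at $u_0$, integration by parts gives, up to negligible terms,
\[
\int_\cS gp'=-\int_{u_0-3s}^{u_0+3s}g'p,\qquad
\int_\cS g\,(\log p)'\,\bar\psi=-A\int_{u_0-3s}^{u_0}g'\,\{1+\log(p/A)\}.
\]
Subtracting, the third integral in \eqref{eq:three} shows that $\int_{u_0-3s}^{u_0+3s}g'\Phi$ is negligible. We have $g'\ge1/2$ on $K_1$, and $|g'|\lesssim L$ on the two side intervals treated above. Therefore
\begin{equation}\label{eq:final}
\int_{u_0-s}^{u_0+s}\Phi\quad\text{is negligible.}
\end{equation}

To the left of $u_0$ we have $\Phi\ge c\min(v^2,|v|)$, where $v=\log(p/A)$. So $\int_{u_0-s}^{u_0}|\bar H-\log A|$ is negligible. By Nikolskii's inequality, $\bar H-\log A$ is uniformly negligible on $[u_0-s,u_0]$. Its degree is $\lceil L^2\rceil$, so by Chebyshev's bound it remains negligible on $[u_0,u_0+L^{-4}]$. There $\Phi=p\ge A/2$, and the integral in \eqref{eq:final} is at least $cL^{-4}$. This contradiction proves that $\hat\pi_n\to0$.

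\medskip
Finally, the estimated local false discovery rate of $z_i$ is at most $\hat\pi_ne^{B(1+|z_i|)}$. The average of all $n$ estimates thus tends to zero. The SC rule eventually rejects everything, and its FDP is the fraction of nulls in the sample, which tends to $\pi$.
\end{proof}

The proof is unchanged if a bounded log prior on $\theta$ is added to $\cL_n$. Two-fold cross-fitting does not help, because the theorem applies to each fold.

\section{Discussion}

The PRML was introduced as an approximation to a Bayesian marginal likelihood. Theorem~\ref{thm:uniform} confirms that it behaves like one at first order. Locating a point mass inside a nonparametric mixture requires more: the criterion has to charge for the cost of building the mixing distribution. With decreasing step sizes, that cost is recorded in $\sum w_id_i$, while the ordinary PRML measures $\sum d_i$. Under (A1) and (A3), the same data and the same recursion give a consistent null proportion under the first criterion and a null proportion of zero under the second.

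Theorem~\ref{thm:failure} is an asymptotic statement about the global maximizer, and its estimates involve powers of $\log n$. It does not say at what sample size the effect appears, and it makes no claim about any particular data analysis. It covers step slabs and a fixed initial guess, without covariates. We have not treated the variant of \citet{mt12}, which also tunes the initial null mass and the width of the slab.

Several questions remain. We give no rates for the weighted estimator, and the asymptotic normality of PRML estimates in regular semiparametric mixtures is not addressed. Dependence among the statistics is allowed in Theorem~\ref{thm:uniform} but not in the testing results. Theorem~\ref{thm:fdr} holds under the random-effects model, and a version that is uniform over fixed configurations of nulls and signals would need further ideas.

\end{document}
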